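\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[bookmarks=false]{hyperref}

\title{A short construction of higher dimensional worm domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 Mathematics Subject Classification: 32T20 (primary), 32W05}


\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{abstract}
Calamai and Dall'Ara proved that a strongly pseudoconvex domain in a Stein manifold can be placed in the boundary of a bounded pseudoconvex domain, with any codimension and any D'Angelo class. We give a short proof that needs neither Levi form estimates nor Sard's theorem, and that works for boundaries of class $C^2$. It rests on an algebraic identity satisfied by the function $e^{-1/x}$.
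\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The worm domain of Diederich and Forn\ae ss \cite{diederich_fornaess} is a smooth bounded pseudoconvex domain whose closure has no Stein neighborhood basis, and whose $\overline\partial$-Neumann problem is not globally regular \cite{barrett, christ}. Both phenomena come from the winding of its boundary around a complex annulus. This winding is recorded by a cohomology class, introduced in \cite{bedford_fornaess} and \cite{boas_straube}. We begin with its definition.

Let $W$ be a pseudoconvex domain and let $\iota:Y\hookrightarrow bW$ be a complex submanifold of its boundary. Choose a nowhere vanishing real one-form $\vartheta$ on $bW$ whose kernel is the complex tangent space, and a real vector field $T$ on $bW$ with $\vartheta(T)\equiv 1$. The Lie derivative
\[
\alpha=-\mathcal{L}_T\vartheta
\]
is called a \emph{D'Angelo form}. Its pullback $\iota^*\alpha$ is closed, and $[\iota^*\alpha]\in H^1_{\mathrm{dR}}(Y,\R)$ is independent of the choices made (see \cite{boas_straube} and \cite[Section 4]{dallara_mongodi}). This is the \emph{D'Angelo class of $W$ restricted to $Y$}.

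The basic example is the worm itself,
\begin{equation}\label{eq:worm}
|w-e^{iu(z)}|^2+\eta(z)<1,\qquad u(z)=t\log|z|^2,\qquad (z,w)\in\C^*\times\C,
\end{equation}
where $\eta\geq0$ is a suitable ``cap'' vanishing exactly on a closed annulus. As $t$ ranges over $\R$, one obtains every cohomology class of the annulus. Calamai and Dall'Ara extended this to all dimensions, and our aim is to give a simpler proof of their result.

\begin{thm}\label{thm:main}
Let $Y$ be a precompact domain in a Stein manifold $X$, and suppose that $bY$ is strongly pseudoconvex and of class $C^k$, with $2\leq k\leq\infty$. For every $\gamma\in H^1_{\mathrm{dR}}(Y,\R)$ and every integer $d\geq1$ there is a domain $W\subset X\times\C^d$ such that:
\begin{enumerate}
\item $W$ is precompact and $bW$ is of class $C^k$;
\item $bW$ contains $\overline Y\times\{0\}$, which is thus of complex codimension $d$ in $X\times\C^d$ and of real codimension $2d-1$ in $bW$;
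\item $bW$ is pseudoconvex everywhere, and strongly pseudoconvex at all points not in $\overline Y\times\{0\}$;
\item the restriction to $Y\times\{0\}\equiv Y$ of the D'Angelo class of $W$ equals $\gamma$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1]{calamai_dallara}, where the stronger hypothesis $k\geq2\dim_\C Y$ is made. We introduce the domains in Section \ref{sec:class}, prove the only lemma in Section \ref{sec:lemma}, and complete the proof in Section \ref{sec:proof}. Section \ref{sec:further} is not needed for the theorem.

We owe to \cite{calamai_dallara} the general plan: use balls whose radius varies with a strictly plurisubharmonic function $\sigma$, build the cap from $e^{-1/\rho}$, where $\rho$ defines $Y$, and split a local defining function into three plurisubharmonic terms. The multiplier that produces the splitting is familiar from the classical worm, and also appears in \cite{arosio_dallara_fiacchi, krantz_peloso_stoppato}. In \cite{calamai_dallara} the radius is $(\sigma+K)^{-1}$, and two of the three terms are handled by Levi form estimates on a finite cover. The constant $K$ must be large enough for both estimates to apply. It must also be a regular value of an auxiliary function, which is where Sard's theorem and the bound on $k$ enter.

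Here we simply replace $w$ by $e^\sigma w$ in \eqref{eq:worm}. The domain then lies over a sublevel set of $\rho$, so that its smoothness is evident, and the first estimate gives way to the classical formula for the complex Hessian of $e^\varphi|w|^2$. In exchange, the cap has to stay plurisubharmonic after multiplication by a function which is no longer the exponential of a pluriharmonic one. The main observation is that this holds for \emph{every} positive $C^2$ multiplier, and without any estimate: since
\[
e^{g}\,e^{-1/\rho}=e^{-1/\widetilde\rho},\qquad \widetilde\rho=\frac{\rho}{1-g\rho},
\]
multiplying the cap amounts to changing the defining function of $Y$.

As for other earlier work, a weaker form of the case $d=1$ is sketched in \cite[Proposition 3.3]{bedford_fornaess}. Annuli of higher codimension are treated in \cite{barrett_sahutoglu}, and worms over other Riemann surfaces in \cite{arosio_dallara_fiacchi}. The domains of \cite{krantz_peloso_stoppato} contain a product of two annuli in their boundary, but are weakly pseudoconvex on a larger set. We return to this example in Section \ref{sec:further}.

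\section{A class of domains}\label{sec:class}

Let $X$ be a complex manifold, and consider three real functions on $X$: a smooth strictly plurisubharmonic function $\sigma$, a pluriharmonic function $u$, and a function $\eta\geq0$ of class $C^k$. With $\mathbf{e}=(1,0,\ldots,0)\in\C^d$, put
\begin{equation}\label{eq:domain}
r=|e^{\sigma}w-e^{iu}\mathbf{e}|^2+\eta-1,\qquad W=\{r<0\}\subset X\times\C^d.
\end{equation}
Locally $u$ has a conjugate $v$, that is, a real function such that $u+iv$ is holomorphic. It is unique up to an additive constant. We claim that items (1), (2) and (3) of Theorem \ref{thm:main} follow from these conditions:
\begin{enumerate}
\item[(a)] $\{\eta=0\}=\overline Y$;
\item[(b)] $\{\eta\leq1\}$ is compact, $\{\eta<1\}$ is connected, and $d\eta\neq0$ on $\{\eta=1\}$;
\item[(c)] $e^{v-\sigma}\eta$ is plurisubharmonic near each point of $\{\eta\leq1\}$.
\end{enumerate}
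Condition (c) does not depend on the choice of $v$.

Set $\zeta=e^\sigma w-e^{iu}\mathbf{e}$. The map $(z,w)\mapsto(z,\zeta)$ is a diffeomorphism of $X\times\C^d$, and it turns $r$ into $|\zeta|^2+\eta(z)-1$. So (b) says that $W$ is precompact and connected, and that $dr\neq0$ on $\{r=0\}$. This is item (1). Since $r(z,0)=\eta(z)$, condition (a) gives
\begin{equation}\label{eq:slice}
bW\cap\{w=0\}=\overline Y\times\{0\},
\end{equation}
and hence item (2).

For item (3), expand the square in \eqref{eq:domain} to obtain the local defining function
\begin{equation}\label{eq:split}
e^{v-\sigma}r=e^{\sigma+v}|w|^2-2\,\mathrm{Re}\big(w_1e^{-i(u+iv)}\big)+e^{v-\sigma}\eta .
\end{equation}
The second term is pluriharmonic, and the third is plurisubharmonic near $bW$ by (c). In the first term, $\varphi=\sigma+v$ is strictly plurisubharmonic. In local coordinates on $X$, the complex Hessian of $e^\varphi|w|^2$ on a vector $(a,b)\in\C^n\times\C^d$ equals
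\begin{equation}\label{eq:hartogs}
e^{\varphi}\Big(|w|^2\sum_{j,l}\varphi_{j\overline l}\,a_j\overline{a_l}+\big|b+\partial\varphi(a)\,w\big|^2\Big),
\end{equation}
a formula well known from the theory of Hartogs domains (see, e.g., the proof of \cite[Proposition 2.5]{yuan}). This form is nonnegative, and it is positive definite when $w\neq0$. Thus \eqref{eq:split} is plurisubharmonic, and strictly so where $w\neq0$. In view of \eqref{eq:slice}, item (3) follows.

\section{One lemma}\label{sec:lemma}

Define $\theta\in C^\infty(\R)$ by $\theta(x)=e^{-1/x}$ for $x>0$ and $\theta(x)=0$ for $x\leq0$. It is convex and nondecreasing on $(-\infty,\frac12)$. For real numbers $g,\rho$ with $g\rho<1$ we have
\begin{equation}\label{eq:identity}
e^g\,\theta(\rho)=\theta\Big(\frac{\rho}{1-g\rho}\Big).
\end{equation}
Indeed, both sides vanish if $\rho\leq0$, and both equal $e^{g-1/\rho}$ if $\rho>0$.

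\begin{lem}\label{lem:flat}
Let $\rho$ and $g$ be real $C^2$ functions near a point $p\in\C^n$. If $\rho$ is strictly plurisubharmonic and $\rho(p)=0$, then $e^g\theta(\rho)$ is plurisubharmonic near $p$.
\end{lem}

\begin{proof}
Adding a constant to $g$ multiplies $e^g\theta(\rho)$ by a positive constant, so we may assume that $g(p)=0$. The function $\widetilde\rho=\rho/(1-g\rho)$ is $C^2$ near $p$, and
\[
\widetilde\rho-\rho=\frac{g\rho^2}{1-g\rho}=O(|z-p|^3).
\]
Hence $\widetilde\rho$ has the same value and the same Hessian as $\rho$ at $p$. Near $p$ it is therefore strictly plurisubharmonic and less than $\frac12$. By \eqref{eq:identity}, $e^g\theta(\rho)=\theta(\widetilde\rho)$ is a convex nondecreasing function of a plurisubharmonic function.
\end{proof}

For pluriharmonic $g$, this is essentially \cite[Lemma 3]{calamai_dallara}, which is proved there by estimating the Levi form.

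\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first choose $u$, by a standard argument. Let $\rho:X\to\R$ be a $C^k$ defining function for $Y$ that is strictly plurisubharmonic near $bY$ \cite[Theorem 3.4.4]{chen_shaw} and equal to a positive constant outside a compact set. For small $\delta>0$, the set $Y_\delta=\{\rho<\delta\}$ is a precompact strongly pseudoconvex domain obtained by attaching a collar to $Y$, and $\overline{Y_\delta}$ shrinks to $\overline Y$ as $\delta\to0$. A pseudoconvex domain in a Stein manifold is Stein \cite{docquier_grauert}, so we may replace $X$ by one of the $Y_\delta$. The inclusion $Y\subset X$ is now a homotopy equivalence, and $\gamma$ is represented by the restriction of a smooth closed real one-form $\beta$ on $X$.

On a Stein manifold every smooth $\overline\partial$-closed $(0,1)$-form is $\overline\partial$-exact \cite[Corollary 5.2.6]{hormander}. Thus $\beta^{0,1}=\overline\partial(h-iu)$ for some smooth real functions $h$ and $u$. Adding the complex conjugate equation, we get
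\[
\beta=dh+d^cu,\qquad d^c=i(\partial-\overline\partial).
\]
Since $dd^cu=d\beta=0$, the function $u$ is pluriharmonic, and $[d^cu_{|Y}]=\gamma$.

Next we choose the cap. Let $\sigma$ be any smooth strictly plurisubharmonic function on $X$. The points near which $e^{v-\sigma}\theta(\rho)$ is plurisubharmonic form an open set. This set contains $Y$, where the function vanishes, and it contains $bY$ by Lemma \ref{lem:flat}. It therefore contains $\overline{Y_\delta}$ for some small $\delta>0$. Put
\[
\eta=\theta(\rho)/\theta(\delta).
\]
Then $\{\eta=0\}=\overline Y$, $\{\eta<1\}=Y_\delta$ and $\{\eta\leq1\}=\overline{Y_\delta}$, while on $bY_\delta$ the differential $d\eta$ is a positive multiple of $d\rho\neq0$. So (a), (b) and (c) hold, and the domain \eqref{eq:domain} satisfies items (1), (2) and (3).

It remains to check item (4). We work near a point of $Y\times\{0\}$, where $\eta\equiv0$, and write $g=v-\sigma$. Let $\vartheta$ be the pullback of $d^cr$ to $bW$, and let $\vartheta(T)\equiv1$. On $bW$ we have $d^c(e^gr)=e^g\vartheta$, and so
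\begin{equation}\label{eq:dtheta}
dd^c(e^gr)=e^g\,(dg\wedge\vartheta+d\vartheta).
\end{equation}
By \eqref{eq:split}, at points of $Y\times\{0\}$ the left-hand side is $e^{\sigma+v}dd^c|w|^2$. It thus vanishes on $(T,V)$ for every $V$ tangent to $Y\times\{0\}$. As $\vartheta(V)=0$, equation \eqref{eq:dtheta} gives $d\vartheta(T,V)=dg(V)$. By Cartan's formula, $\alpha(V)=-d\vartheta(T,V)$. Finally, $dv=-d^cu$ by the Cauchy--Riemann equations, whence
\[
\iota^*\alpha=-dg=d^cu+d\sigma .
\]
The function $\sigma$ is globally defined, so $[\iota^*\alpha]=\gamma$. This proves the theorem. \qed

\medskip

The formula for D'Angelo forms used in \cite{calamai_dallara} gives $2d^cu$ in place of $d^cu$. The factor has no bearing on the theorem, as $u$ can be rescaled.

\section{Further properties and an open problem}\label{sec:further}

At a point of $\overline Y\times\{0\}$, the complex Hessian of \eqref{eq:split} is $e^{\sigma+v}|b|^2$, by \eqref{eq:hartogs} and the flatness of $\theta$. The Levi form of $bW$ therefore has exactly $\dim_\C Y$ zero eigenvalues there, as it does for the domains of \cite{calamai_dallara}.

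The introduction of \cite{calamai_dallara} asks whether the assumptions on $bY$ can be relaxed, and singles out the product of two annuli as a case not covered. The identity \eqref{eq:identity} also handles this case. We combine it with a series of the kind used by Catlin to exhibit a polynomially convex set as the zero set of a plurisubharmonic function (see \cite[Theorem 1.3.8]{stout}).

\begin{prop}\label{prop:compact}
Let $L$ be a nonempty connected $\mathcal{O}(X)$-convex compact subset of a Stein manifold $X$, let $u$ be pluriharmonic on $X$, and let $d\geq1$. There is a precompact pseudoconvex domain $W\subset X\times\C^d$ whose boundary is $C^\infty$, contains $L\times\{0\}$, and is strongly pseudoconvex elsewhere. Its D'Angelo class, restricted to the interior of $L$, is $[d^cu]$.
\end{prop}

\begin{proof}
Section \ref{sec:class} and the proof of item (4) use only conditions (a), (b) and (c). So it is enough to find a smooth $\eta$ satisfying them on some neighborhood of $L$, with $L$ in place of $\overline Y$.

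Fix a smooth strictly plurisubharmonic $\sigma>0$ on $X$ and a precompact open set $U\supset L$. For $p\notin L$ there is $f\in\mathcal{O}(X)$ with $\max_L|f|<1<|f(p)|$. For small $\epsilon>0$, the strictly plurisubharmonic function $|f|^2-1+\epsilon\sigma$ is negative on $L$ and positive at $p$. Choose a sequence $\rho_j$ of such functions so that the sets $\{\rho_j>0\}$ cover $X\setminus L$.

Cover $\overline U$ by finitely many closed coordinate balls, and near each of them put $g=v-\sigma$. For fixed $j$ and large $N$, identity \eqref{eq:identity} gives, on each ball,
\[
e^g\theta(\rho_j/N)=\theta(\widetilde\rho_{j,N}/N),\qquad \widetilde\rho_{j,N}=\frac{\rho_j}{1-g\rho_j/N}.
\]
As $N\to\infty$, we have $\widetilde\rho_{j,N}\to\rho_j$ in $C^2$. Hence, for some $N_j$, the functions $e^g\theta(\rho_j/N_j)$ are plurisubharmonic on all the balls. If $c_j>0$ tends to zero fast enough, then $\eta_0=\sum_jc_j\theta(\rho_j/N_j)$ converges in $C^\infty(X)$. Its zero set is $L$, and $e^{v-\sigma}\eta_0$ is plurisubharmonic near each point of $U$.

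Let $t$ be a regular value of $\eta_0$ with $0<t<\min_{bU}\eta_0$. The component of $\{\eta_0\leq t\}$ containing $L$ is a compact connected manifold with boundary, contained in $U$. On a neighborhood of it that meets no other component, $\eta=\eta_0/t$ satisfies (a), (b) and (c).
\end{proof}

For instance, a product $L$ of two closed annuli centered at the origin is holomorphically convex in $(\C^*)^2$, and the functions $u=t_1\log|z_1|^2+t_2\log|z_2|^2$ give all the classes in the first cohomology group of its interior. We obtain smooth bounded pseudoconvex domains in $\C^3$, with arbitrary D'Angelo class, that are strongly pseudoconvex outside $L\times\{0\}$.

These arguments require $\overline Y$ to be holomorphically convex in some Stein neighborhood. We do not know whether Theorem \ref{thm:main} holds for every smoothly bounded weakly pseudoconvex $Y$, and in particular when $Y$ is itself a worm domain.

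\end{document}
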